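\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inprob}{\overset{\scriptscriptstyle\Prob}{\longrightarrow}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\Ctwo}{\mathcal{C}_{2}}

\title{A short proof of the percolation theorem for the\\ hierarchical configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van der Hofstad, van Leeuwaarden and Stegehuis on the threshold and the size of the giant percolation cluster in the hierarchical configuration model. The giant component theorem for the ordinary configuration model, on which the original proof rests, is proved along the way. The main step is an inequality for uniform pairings, found by conditioning the probability that some prescribed pairs are present. It takes the place of both sprinkling and the analysis of a long exploration process. We also correct the statement of the theorem in three boundary cases.
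\end{abstract}

\section{Introduction and model}\label{sec:intro}

Many networks consist of tightly knit groups with few links between them. The \emph{hierarchical configuration model}~\cite{HLS} describes such networks by taking arbitrary connected graphs as communities and joining them through a uniform pairing of half-edges. Its main theorem~\cite[Theorem~9]{HLS} says when bond percolation leaves a giant cluster, and how many vertices that cluster has.

In~\cite{HLS} this theorem is reduced to percolation on the ordinary configuration model~\cite{F,J}. That problem is in turn reduced to the giant component theorem of Molloy and Reed~\cite{MR95,MR98}, which holds the real difficulty: showing that the vertices outside small components form a single component. Several methods are known. Molloy and Reed follow an exploration of the graph by differential equations. In~\cite{JL}, the exploration runs in continuous time, and the numbers of living and sleeping half-edges are approximated uniformly in time, with a correction for the restarts between components. This is the simplest earlier proof that we know, and the one used in~\cite{J}. In~\cite{BR}, concentration of local statistics is combined with sprinkling. In~\cite{H}, local convergence is combined with a separate proof that two large clusters are likely to be joined.

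Here we remove whole components until a small fraction of the half-edges is gone, and look only once at what is left. The remainder is again uniformly paired. From this fact alone it follows that, when at most a fraction $x^2$ of the half-edges is left, any $k$ given half-edges are all left with probability at most $x^{k-1}$. In the supercritical case this forces the remainder to be much smaller than we asked for, so that the last component removed is the giant. The only result on random structures that we quote is the extinction criterion for branching processes.

The closest ideas that we know are R\'ath's change-of-measure identity for component sizes in the Erd\H{o}s--R\'enyi graph~\cite{R} and Ball's Wald identity for epidemics~\cite{B}. That the remainder is uniformly paired is classical, and underlies the duality principle of~\cite{MR98}. The passage from a product bound to a tail bound follows~\cite{PS}, and our upper bound on the giant is the standard one; see for instance~\cite{BR}. To encode percolation we contract the connected parts of communities as in~\cite{CL,HLS} and detach half-edges as in~\cite{J}. What we believe to be new is the derivation of the giant from Lemma~\ref{lem:pair}.

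Section~\ref{sec:model} recalls the model. Section~\ref{sec:giant} proves a giant component theorem for weighted configuration models, and Section~\ref{sec:perc} deduces the percolation theorem. Section~\ref{sec:sty} shows by example that our corrections to its statement are needed. Section~\ref{sec:disc} compares the proof with earlier ones.

\paragraph*{Notation.}
Limits are taken as $n\to\infty$. Convergence in probability is written $\inprob$, and w.h.p.\ means with probability tending to one. The sizes of the largest and second largest components are $v(\Cmax)$ and $v(\Ctwo)$. We set $0^0=1$, $0\cdot\infty=0$ and $1/\infty=0$. The main symbols are collected in Table~\ref{tab:symbols}.

\subsection{Hierarchical configuration model}\label{sec:model}

A community $H$ is a finite connected simple graph on a vertex set $V_H$, with $d_v^{(b)}$ half-edges attached to each $v\in V_H$. Its size is $s_H=|V_H|$ and its inter-community degree is $d_H=\sum_v d_v^{(b)}$. Take $n$ communities, with $N$ vertices and an even number $\ell$ of half-edges in total. Pairing the half-edges uniformly at random gives the multigraph $G$.

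Let $P_n(H)$ be the fraction of communities of type $H$, and let $(S_n,D_n)$ be distributed as $(s_H,d_H)$ under $P_n$. Thus $N=n\E[S_n]$ and $\ell=n\E[D_n]$. The assumptions of~\cite{HLS} are the following, where $(S,D)$ is distributed as $(s_H,d_H)$ under $P$.

\begin{condition}[Community regularity]\label{cond:graph}
There is a probability distribution $P$ with $P_n(H)\to P(H)$ for every $H$, and $\E[S_n]\to\E[S]<\infty$.
\end{condition}

\begin{condition}[Intercommunity connectivity]\label{cond:size}
$\E[D_n]\to\E[D]\in(0,\infty)$, and $\Prob(D=2)<1$.
\end{condition}

Positivity of $\E[D]$ is implicit in~\cite{HLS}, whose formulas divide by it. We take the communities to be deterministic. This also covers random communities for which the limits hold in probability: every subsequence then has a further subsequence along which these countably many limits hold almost surely, and we can condition on the communities.\footnote{It makes no difference if $\E[S_n]$ also averages over the random communities. The empirical mean size is at least $\E[S]-\varepsilon$ w.h.p.\ for each $\varepsilon>0$, so if its expectation tends to $\E[S]$, then it tends to $\E[S]$ in probability. The same holds for the degrees.}

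\section{Giant component}\label{sec:giant}

For each $n$, consider a deterministic finite family of \emph{pieces}, where piece $i$ has $k_i\ge0$ half-edges and a size $m_i\ge0$. The total $\ell=\sum_ik_i$ is positive and even, and $N=\sum_im_i$ is positive. Pair the half-edges uniformly at random. The size of a component is the sum of the sizes of its pieces.

\begin{condition}[Regularity of pieces]\label{cond:piece}
\leavevmode
\begin{enumerate}
\item\label{it:law} There are probability distributions $(q_j)_{j\ge0}$ and $(r_j)_{j\ge0}$ such that, for every $j$,
\[
q_j^{(n)}:=\frac1\ell\sum_{i:\,k_i=j+1}k_i\to q_j,\qquad
r_j^{(n)}:=\frac1N\sum_{i:\,k_i=j}m_i\to r_j .
\]
\item\label{it:max} $\max_ik_i=o(\ell)$.
\item\label{it:ui} For every $\varepsilon>0$ there is a $\delta\in(0,1)$ such that, for large $n$, every set of at most $\delta\ell$ pieces has total size at most $\varepsilon N$.
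\end{enumerate}
\end{condition}

In particular $\ell\to\infty$ and $\max_im_i=o(N)$. Put $f(x)=\sum_jq_jx^j$ and $\psi(x)=\sum_jr_jx^j$. By~\ref{it:law}, for $x\in[0,1]$,
\begin{equation}\label{eq:pgf}
\sum_i\frac{k_i}{\ell}\,x^{k_i}\to xf(x),\qquad \sum_i\frac{m_i}{N}\,x^{k_i}\to\psi(x).
\end{equation}
We use the following textbook facts~\cite[Chapter~I]{AN}. A branching process with offspring distribution $(q_j)$ dies out with probability $\xi$, the smallest solution of $f(x)=x$ in $[0,1]$. If $q_1<1$, then $\xi<1$ exactly when $1<\sum_jjq_j\le\infty$, and
\begin{equation}\label{eq:convex}
f(x)<x\qquad\text{for }\xi<x<1.
\end{equation}

\begin{theorem}\label{thm:giant}
Suppose that Condition~\ref{cond:piece} holds with $q_1<1$, and put $\zeta=1-\psi(\xi)$. Then $v(\Cmax)/N\inprob\zeta$ and $v(\Ctwo)/N\inprob0$.
\end{theorem}

\subsection{Removing the first components}

Fix $\delta\in(0,1)$. Number the half-edges in advance, and list the components that have half-edges in increasing order of their smallest half-edge. Remove components in this order until at least $\delta\ell$ half-edges have been removed. Let $A$ be the set of removed half-edges, let $U$ be the set of pieces that are left, and define
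\[
X=\sqrt{1-|A|/\ell}\;\le\;\sqrt{1-\delta}.
\]

\begin{lemma}\label{lem:pair}
For every fixed set $W$ of half-edges and every $x\in(0,1]$,
\[
\Prob(X\le x,\ A\cap W=\emptyset)\le x^{|W|-1}.
\]
\end{lemma}

\begin{proof}
Re-pair the half-edges outside $A$ in any way. The removed components stay the same. They also stay first in the list, because their smallest half-edges precede all half-edges outside $A$. So $A$ does not change. Hence, given $A$, the other $u=X^2\ell$ half-edges are paired uniformly.

Choose $a=\lfloor|W|/2\rfloor$ disjoint pairs in $W$, and assume $a\ge1$, since otherwise the claim is trivial. Compute the probability that all these pairs are present, first directly and then by conditioning on $A$, keeping only the case $A\cap W=\emptyset$:
\[
\prod_{b=1}^{a}\frac1{\ell-2b+1}\;\ge\;
\E\Big[\ind\{A\cap W=\emptyset\}\prod_{b=1}^{a}\frac1{u-2b+1}\Big].
\]
If $A\cap W=\emptyset$ and $X\le x$, then $2a\le u\le\ell$, so $(\ell-2b+1)/(u-2b+1)\ge\ell/u\ge x^{-2}$. Therefore $1\ge x^{-2a}\,\Prob(X\le x,\ A\cap W=\emptyset)$, and $2a\ge|W|-1$ gives the claim.
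\end{proof}

On the event $X\le x$, we can therefore bound $U$ from above as if it contained each piece $i$ independently with probability $x^{k_i}$:

\begin{lemma}\label{lem:tail}
Fix $x\in(0,1]$. Let $w_i\ge0$ be deterministic weights with $\sum_iw_i=1$, $\max_iw_i\to0$ and $\sum_iw_ix^{k_i}\to c$. Write $w(U)=\sum_{i\in U}w_i$. Then $\Prob(X\le x,\ w(U)>c+\varepsilon)\to0$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Fix $\theta>0$ and expand $e^{\theta w(U)}=\sum_{I\subseteq U}\prod_{i\in I}(e^{\theta w_i}-1)$. Lemma~\ref{lem:pair}, applied to the half-edges of the pieces in $I$, gives $\Prob(X\le x,\ I\subseteq U)\le x^{-1}\prod_{i\in I}x^{k_i}$. Summing over all $I$,
\[
\E\big[\ind\{X\le x\}e^{\theta w(U)}\big]
\le\frac1x\prod_i\big(1+(e^{\theta w_i}-1)x^{k_i}\big)
\le\frac1x\exp\Big(\sum_i(e^{\theta w_i}-1)x^{k_i}\Big)\to\frac{e^{\theta c}}{x},
\]
where the limit uses $\max_iw_i\to0$. By Markov's inequality, the probability in the lemma has limit superior at most $e^{-\theta\varepsilon}/x$. Now let $\theta\to\infty$.
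\end{proof}

\subsection{Proof of Theorem~\ref{thm:giant}}

We apply Lemma~\ref{lem:tail} first to the degrees and then to the sizes. A first moment bound finishes the proof.

\paragraph*{Step (a): few half-edges are left.}
Let $x_*$ be the infimum of those $x\in(0,1]$ for which $X\le x$ w.h.p. Then $x_*\le\sqrt{1-\delta}<1$. Take $w_i=k_i/\ell$, so that $w(U)=X^2$. For $x\in(x_*,1]$ and $\varepsilon>0$, Lemma~\ref{lem:tail} and~\eqref{eq:pgf} give $X^2\le xf(x)+\varepsilon$ w.h.p. By the definition of $x_*$, this implies $x_*^2\le xf(x)+\varepsilon$. Letting $x\downarrow x_*$ and $\varepsilon\downarrow0$ yields
\[
x_*^2\le x_*f(x_*).
\]
By~\eqref{eq:convex} this excludes $\xi<x_*<1$. Hence $x_*\le\xi$, however small $\delta$ was chosen.

\paragraph*{Step (b): the last removed component is large.}
We claim that, for every $\varepsilon>0$,
\begin{equation}\label{eq:lower}
v(\Cmax)\ge(\zeta-3\varepsilon)N\qquad\text{w.h.p.}
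\end{equation}
We may assume $\xi<1$, as otherwise $\zeta=0$. Take $\delta$ from Condition~\ref{cond:piece}\ref{it:ui}, and take $x\in(\xi,1)$ with $\psi(x)\le\psi(\xi)+\varepsilon$. By Step~(a), $X\le x$ w.h.p. So Lemma~\ref{lem:tail} with $w_i=m_i/N$ shows that w.h.p.\ the pieces in $U$ have total size at most $(\psi(\xi)+2\varepsilon)N$. The components removed before the last one together have fewer than $\delta\ell$ half-edges. They therefore contain fewer than $\delta\ell$ pieces, of total size at most $\varepsilon N$. All other pieces lie in the last removed component, which proves~\eqref{eq:lower}.

\paragraph*{Step (c): the rest lies in small components.}
Fix a finite ordered rooted tree $T$. Say its root has $k$ children, and its other nodes have $j_1,\dots,j_t$ children in breadth-first order. Start at a piece of degree $k$ and reveal the partners of half-edges in breadth-first order. Given that the first $b-1$ steps agree with $T$, the $b$th partner lies in a new piece of degree $j_b+1$ with probability
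\[
\frac{\ell q^{(n)}_{j_b}-O(1)}{\ell-2b+1}\to q_{j_b},
\]
where the $O(1)$ term depends only on $T$. So the component is revealed to be $T$ with probability tending to $\prod_{b\le t}q_{j_b}$, and its size is then at most $(t+1)\max_im_i=o(N)$. These events are disjoint for different $T$. For fixed $k$ their limiting probabilities add up to $\xi^k$, the probability that $k$ independent branching processes all die out.

Fix $\eta>0$, and let $Z$ be the total size of the components of size greater than $\eta N$. Summing over starting pieces with weights $m_i/N$, Fatou's lemma gives
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\E[Z]/N\le1-\sum_kr_k\xi^k=\zeta .
\end{equation}
If $\zeta=0$, then $\Prob(v(\Cmax)>\eta N)\le\E[Z]/(\eta N)\to0$, as required. If $\zeta>0$, take $\eta<\zeta$. By~\eqref{eq:lower}, $Z\ge v(\Cmax)$ w.h.p., and the negative part of $Z/N-\zeta$ tends to zero in probability. Being bounded, it also tends to zero in mean, and by~\eqref{eq:upper} so does the positive part. Thus $Z/N\inprob\zeta$, and with~\eqref{eq:lower} we get $v(\Cmax)/N\inprob\zeta$. Finally, $(Z-v(\Cmax))/N\inprob0$ implies $v(\Ctwo)\le\eta N$ w.h.p. \qed

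\section{Percolation}\label{sec:perc}

We return to $G$, and keep each of its edges independently with probability $\pi$. Let $g(H,v,k,\pi)$ be the probability that, when only the edges inside $H$ are percolated, the component of $v$ in $H$ carries exactly $k$ half-edges. Define $D^*_\pi$ and $K_\pi$ by
\begin{align*}
\Prob(D^*_\pi=k)&=\frac1{\E[D]}\sum_H\sum_{v\in V_H}P(H)\,d_v^{(b)}\,g(H,v,k+1,\pi),\\
\Prob(K_\pi=k)&=\frac1{\E[S]}\sum_H\sum_{v\in V_H}P(H)\,g(H,v,k,\pi),\qquad k\ge0.
\end{align*}
Within a percolated community, $D^*_\pi$ counts the other half-edges reached from a typical half-edge, and $K_\pi$ counts the half-edges reached from a typical vertex. On average, an edge into a community leads to $\mu(\pi)=\pi\E[D^*_\pi]$ retained edges out of it. This suggests the critical value
\[
\pi_c=\sup\{\pi\in[0,1]:\mu(\pi)\le1\}.
\]

\begin{theorem}\label{thm:perc}
Under Conditions~\ref{cond:graph} and~\ref{cond:size}, the percolated graph has the following properties.
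\begin{enumerate}
\item\label{it:super} If $\pi>\pi_c$, then $v(\Ctwo)/N\inprob0$ and
\begin{equation}\label{eq:size}
\frac{v(\Cmax)}N\inprob\frac1{\E[S]}\sum_{k\ge1}\sum_H\sum_{v\in V_H}P(H)g(H,v,k,\pi)\Big(1-(1-\sqrt\pi+\sqrt\pi\xi)^k\Big)>0.
\end{equation}
Here $\xi$ is the only solution in $[0,1)$ of
\begin{equation}\label{eq:xi}
\xi=1-\sqrt\pi+\sqrt\pi\,\E\big[(1-\sqrt\pi+\sqrt\pi\xi)^{D^*_\pi}\big],
\end{equation}
and $\xi>0$ unless $\pi=1$ and $\Prob(D=1)=0$.
\item\label{it:sub} If $\pi\le\pi_c$, then $v(\Cmax)/N\inprob0$, unless $\pi=1$ and $\Prob(D\in\{0,2\})=1$.
\item\label{it:crit} Whenever the equation
\begin{equation}\label{eq:pic}
\pi=1/\E[D^*_\pi]
\end{equation}
has a solution in $[0,1]$, that solution is $\pi_c$. A solution exists if $1\le\mu(\pi_0)<\infty$ for some $\pi_0$, and in particular if $1\le\E[D(D-1)]/\E[D]<\infty$.
\end{enumerate}
\end{theorem}

In~\cite{HLS}, equation~\eqref{eq:xi} is written in terms of $h(z)=\sum_kkp'_kz^{k-1}$ and $\lambda=h(1)$, where $p'_k$ is proportional to $\Prob(D^*_\pi=k-1)/k$. Since $h(z)/\lambda=\E[z^{D^*_\pi}]$, the two equations are the same. The statement in~\cite{HLS} omits the two exceptions at $\pi=1$ and takes for granted that~\eqref{eq:pic} can be solved. Section~\ref{sec:sty} shows that all three qualifications are necessary. The giant component theorem~\cite[Theorem~3]{HLS} is the case $\pi=1$.

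\begin{proof}
We describe the percolated graph by pieces, verify Condition~\ref{cond:piece} for them, and then locate the threshold.

\medskip\noindent\textbf{Step (a): the pieces.}
Percolate the edges inside the communities. Independently, call each half-edge open with probability $\sqrt\pi$, and keep an inter-community edge when both its half-edges are open. This is bond percolation with parameter $\pi$. Each component of a percolated community, with its open half-edges, is a piece whose size is its number of vertices. Each closed half-edge is a separate piece of degree one and size zero.

The pieces have $\ell$ half-edges and size $N$ in total, and they are independent of the pairing. No path passes through a piece of degree one. Hence two vertices are connected in the percolated graph exactly when their pieces are connected, and the nonzero component sizes agree.

\medskip\noindent\textbf{Step (b): regularity.}
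Since $S_n$ converges in distribution and its mean converges, $\E[S_n\ind\{S_n>M\}]\to\E[S\ind\{S>M\}]$, which is small for large $M$. The same holds for $D_n$. So the largest community size and the largest inter-community degree are $o(n)$, while $\ell$ and $N$ are of order $n$. Also, any set of at most $\delta\ell$ pieces has total size at most $M\delta\ell+n\E[S_n\ind\{S_n>M\}]$. Choosing first $M$ and then $\delta$, we see that Condition~\ref{cond:piece}\ref{it:max} and~\ref{it:ui} hold for every outcome of the percolation.

The count $\ell q_j^{(n)}$ of half-edges that share their piece with exactly $j$ others is a sum of independent contributions, one from each community $H$, lying in $[0,d_H]$. So $q_j^{(n)}$ has variance at most $\max d_H/\ell\to0$. Its mean is the probability that a uniformly chosen half-edge shares its piece with exactly $j$ others. The community of this half-edge has law $P_n(H)d_H/\E[D_n]$, which tends to $P(H)d_H/\E[D]$ pointwise, and hence in total variation. Therefore $q_j^{(n)}\inprob q_j$, where $(q_j)$ is the law of a variable that is $0$ with probability $1-\sqrt\pi$ and $\mathrm{Bin}(D^*_\pi,\sqrt\pi)$ otherwise.

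The same argument applies to $Nr_j^{(n)}$, with contributions in $[0,s_H]$ and a uniformly chosen vertex. It gives $r_j^{(n)}\inprob r_j$, where $(r_j)$ is the law of $\mathrm{Bin}(K_\pi,\sqrt\pi)$. Thus
\begin{equation}\label{eq:fpsi}
f(x)=1-\sqrt\pi+\sqrt\pi\,\E\big[(1-\sqrt\pi+\sqrt\pi x)^{D^*_\pi}\big],\qquad
\psi(x)=\E\big[(1-\sqrt\pi+\sqrt\pi x)^{K_\pi}\big],
\end{equation}
and $\sum_jjq_j=\mu(\pi)$.

If $\pi<1$, then $q_0>0$. If $\pi=1$, then $q_j=(j+1)\Prob(D=j+1)/\E[D]$, because communities are connected. So $q_1=1$ occurs only in the case excluded in~\ref{it:sub}, where $\mu(1)=1$ and hence $\pi_c=1$. In every other case we apply Theorem~\ref{thm:giant} conditionally on the pieces, along subsequences on which all $q_j^{(n)}$ and $r_j^{(n)}$ converge almost surely. Every subsequence contains such a subsequence, so
\begin{equation}\label{eq:limit}
v(\Cmax)/N\inprob1-\psi(\xi),\qquad v(\Ctwo)/N\inprob0,
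\end{equation}
where $\xi$ is the smallest fixed point of $f$ in $[0,1]$.

\medskip\noindent\textbf{Step (c): the threshold.}
Summing over ordered pairs of distinct half-edges $e,e'$ of $H$, we have
\[
\mu(\pi)=\frac{\pi}{\E[D]}\sum_HP(H)\sum_{e\ne e'}\Prob(e\text{ and }e'\text{ are connected inside the percolated }H).
\]
This is a series of nonnegative nondecreasing polynomials on $[0,1]$. So $\mu$ is nondecreasing and left-continuous, with $\mu(0)=0$. It follows that $\mu(\pi)\le1$ exactly when $\pi\le\pi_c$.

For $\pi\le\pi_c$ we thus have $\xi=1$ in~\eqref{eq:limit}, which proves~\ref{it:sub}. For $\pi>\pi_c$ we have $\xi<1$, and by~\eqref{eq:convex} and~\eqref{eq:fpsi} this is the only solution of~\eqref{eq:xi} in $[0,1)$. It is positive exactly when $q_0>0$. The limit $1-\psi(\xi)$ is the expression in~\eqref{eq:size}, and it is positive because $\E[D]>0$ implies $\Prob(K_\pi\ge1)>0$. This proves~\ref{it:super}.

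If $\pi$ solves~\eqref{eq:pic}, then $\mu(\pi)\le1$, while $\mu(\pi')\ge\pi'\E[D^*_\pi]>1$ for $\pi'>\pi$. So $\pi=\pi_c$. If $1\le\mu(\pi_0)<\infty$, then the series for $\mu$ converges uniformly on $[0,\pi_0]$, so $\mu$ is continuous there and takes the value $1$. As $\mu(1)=\E[D(D-1)]/\E[D]$, this proves~\ref{it:crit}.
\end{proof}

\section{Stylized networks}\label{sec:sty}

The following networks satisfy Conditions~\ref{cond:graph} and~\ref{cond:size}, and explain the qualifications in Theorem~\ref{thm:perc}.

\subsection{A community structure for which the critical equation fails}

Equation~\eqref{eq:pic} clearly has no solution when $\mu(1)<1$. It can also fail when $0<\pi_c<1$. For $j\ge1$, let $H_j$ be the complete binary tree of depth $j$ with one half-edge at each of its $2^j$ leaves. Take $P(H_j)$ proportional to $2^{-j}j^{-3}$, so that $\E[S]$ and $\E[D]$ are finite. A leaf has $2^{i-1}$ other leaves at distance $2i$, for $1\le i\le j$. Hence
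\[
\E[D^*_\pi]=\frac{\sum_{j\ge1}j^{-3}\sum_{i=1}^j(2\pi^2)^i}{2\sum_{j\ge1}j^{-3}}.
\]
For $\pi\le1/\sqrt2$ this is at most $\frac12\sum_jj^{-2}<1$, and for $\pi>1/\sqrt2$ it is infinite. So $\pi_c=1/\sqrt2$, and $\mu$ jumps over the value $1$.

\subsection{Two degenerate cases at $\pi=1$}

If every community is a single vertex with three half-edges, then at $\pi=1$ equation~\eqref{eq:xi} reads $\xi=\xi^2$. It has no solution in $(0,1)$, so $\xi=0$ must be allowed.

Next take $n=2L$ single vertices, of which $L$ have two half-edges and $L$ have none. Then $\Prob(D=2)=\frac12$ and $\pi_c=1$. For $t=\lfloor L/2\rfloor$, the cycle through a given vertex of degree two has more than $t$ vertices with probability
\[
\prod_{b=1}^t\Big(1-\frac1{2L-2b+1}\Big)\ge1-\frac{t}{L+1}\ge\frac12 .
\]
So $v(\Cmax)/N$ does not tend to zero at $\pi=\pi_c$. This exception is well known for the ordinary configuration model~\cite[Remark~2.7]{JL}.

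\section{Conclusions and discussion}\label{sec:disc}

The existence and uniqueness of the giant came from Lemma~\ref{lem:pair}, Markov's inequality and a first moment count of finite trees. The comparison of $x^2$ with $xf(x)$ also drives the proof in~\cite{JL}, where both functions are limits of processes in time. Here it is needed only as an inequality, and only for one random set, so there are no process limits and no restarts to control. Unlike~\cite{BR,H}, we need no concentration of local statistics and no argument that merges large clusters. Since the lemmas allow weights, they count the vertices of the percolated graph directly. This removes the step of~\cite{HLS} in which a number of communities is converted into a number of vertices.

The earlier methods give more for the ordinary configuration model: \cite{JL} treats the barely supercritical regime, and~\cite{BR} proves exponential error bounds. Lemma~\ref{lem:pair} holds for every finite degree sequence, and it may be worth examining whether it simplifies those results too.

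\begin{table}[htbp]
\centering
\begin{tabular}{ll}
\toprule
$n$, $N$, $\ell$ & numbers of communities, vertices and half-edges\\
$S$, $D$ & limiting size and inter-community degree of a community\\
$k_i$, $m_i$ & degree and size of piece $i$\\
$f$, $\psi$ & generating functions of $(q_j)$ and $(r_j)$\\
$A$, $U$ & removed half-edges and remaining pieces\\
$X^2$ & fraction of half-edges that remain\\
$D^*_\pi$, $K_\pi$ & half-edges reached in a community from a half-edge and from a vertex\\
$\mu(\pi)$ & mean offspring $\pi\E[D^*_\pi]$\\
\bottomrule
\end{tabular}
\caption{Main symbols}\label{tab:symbols}
\end{table}

\end{document}
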